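\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\sd}{\mathsf{sd}}
\newcommand{\ee}{\mathrm{e}}

\title{The Computational Threshold of Joint Alignment\\ over Large Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many alignment tasks ask for $n$ elements of a group of order $m$, given their pairwise differences. In the random corruption model each difference is observed with probability $p$, and an observation is genuine with probability $\pi$ and uniformly random otherwise. Maximum likelihood tolerates more corruption as $m$ grows, while known efficient algorithms stop at $np\pi^2\approx1$. Chen and Cand\`es asked whether the cause is a weakness of these algorithms or an inherent information-computation gap. We show that both occur and locate the boundary. For every finite group, the threshold is, up to logarithmic factors,
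\[
np\,\pi^{1+t}=1,\qquad t=\min\{1,\ \log n/\log m\}.
\]
Above it, an algorithm with $O(m)$ work per measurement recovers all labels exactly. Below it, low-degree polynomials cannot distinguish the true labels of a few objects from any other labels. The same threshold holds for compact Lie groups with noisy inliers, where $m$ counts resolution cells. For the circle with exact inliers, lattice reduction attains the sharp information-theoretic limit $np\pi=\log n$ in polynomial time.
\end{abstract}

\section{Introduction}

\subsection{Statistical and computational limits}

Estimation problems over discrete spaces often have two thresholds. Above the first, the data determine the answer. Above the second, an efficient algorithm can find it. When the two seem to differ, one would like to know whether to keep looking for better algorithms.

Lower bounds against all polynomial-time algorithms are out of reach for such problems. A standard substitute is to rule out low-degree polynomials of the data \cite{HS,SchW,SoW}, a class that captures power iterations, message passing and subgraph counts. Such bounds are theorems about this class and only evidence about general algorithms; see \cite{BHJK} for the limits of the heuristic. In many planted problems they nevertheless match the best algorithms known.

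\subsection{Joint alignment with a large alphabet}

Let $x_1,\dots,x_n$ be unknown elements of a group $G$ of order $m$. Each pair $\{i,j\}$ belongs to a set $\Omega$ independently with probability $p$. For the pairs in $\Omega$ we observe, independently,
\begin{equation}\label{eq:model}
y_{ij}=y_{ji}^{-1}=\begin{cases}x_ix_j^{-1},&\text{with probability }\pi\quad(\text{the pair is \emph{clean}}),\\ \text{uniform on }G,&\text{otherwise}\quad(\text{the pair is \emph{corrupted}}).\end{cases}
\end{equation}
The goal is to find every $x_jx_1^{-1}$. Cyclic groups give the joint alignment problem of \cite{CC}, and symmetric groups give joint graph matching. The continuous analogue is the outlier model for angles and rotations \cite{Singer,WS}.

For $G=\mathbb Z_m$ with $\log n\lesssim m\le\mathrm{poly}(n)$ and $np\gtrsim\log^2n$, Chen and Cand\`es \cite{CC} prove that their projected power method (PPM) succeeds once $\pi\gtrsim1/\sqrt{np}$. Maximum likelihood needs only $\pi\gtrsim\sqrt{\log n/(mnp)}$ when $m\ll np/\log n$ \cite{CSG}. They leave open whether an efficient method can exploit a large alphabet in the same way \cite[Section 3.4]{CC}. The guarantees known to us for spectral, semidefinite, iterative and cycle-consistency methods \cite{Singer,WS,CGH,Ling,HL,LS,LSL} all require $\pi$ to be at least of order $1/\sqrt{np}$, however large the group is.

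\subsection{Our contributions}

We answer this question, with hardness understood in the low-degree sense. Define
\begin{equation}\label{eq:gamma}
t(m):=\begin{cases}1,&m\le n,\\ \log n/\log m,&m>n,\end{cases}
\qquad\qquad \gamma:=np\,\pi^{1+t(m)} .
\end{equation}
Exact recovery is efficient when $\gamma$ exceeds a power of $\log(mn)$. Polynomials of polylogarithmic degree fail when $1/\gamma$ exceeds a power of $\log n$. Both statements hold for every finite group and every observation rate. For $p=1$ and $m=n^{\beta}$, the resulting thresholds on $\pi$ are as follows, up to logarithmic factors.

\begin{center}
\begin{tabular}{c|c|c|c}
& maximum likelihood & PPM guarantee \cite{CC} & computational threshold\\ \hline
$0<\beta\le1$ & $n^{-(1+\beta)/2}$ & $n^{-1/2}$ & $n^{-1/2}$\\
$\beta>1$ & $n^{-1}$ & $n^{-1/2}$ & $n^{-\beta/(1+\beta)}$
\end{tabular}
\end{center}

So there is a polynomial gap for every $\beta>0$. The PPM is optimal for $\beta<1$, and its guarantee can be improved by a polynomial factor for $\beta>1$. We also treat continuous groups, including one case in which the gap closes completely.

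\section{Algorithm: layered propagation}

\subsection{Setting and routes}\label{sec:setting}

We handle finite and continuous groups together. Let $G$ be a compact group with Haar probability measure $U$ and a bi-invariant metric $\dist$. Let $b(r)$ be the measure of a closed ball of radius $r$. A clean measurement is uniform on the ball of radius $\sigma$ around $x_ix_j^{-1}$, a corrupted one has law $U$, and $m:=1/b(\sigma)$. We consider two cases.
\begin{itemize}
\item \emph{Finite case.} The metric is discrete and $\sigma=0$. This is model \eqref{eq:model}, and $m=|G|\ge2$.
\item \emph{Lie case.} $G$ is a fixed compact connected Lie group of dimension $d\ge1$ with a bi-invariant Riemannian metric, and $0<\sigma\le1$. Then $m\asymp\sigma^{-d}$.
\end{itemize}
Let $\mathcal G\subseteq G$ be a $\sigma$-net with $O(m)$ points, and let $[g]$ be a net point nearest to $g$. Put
\[
L=\lceil\log n\rceil,\quad T=\lceil216L\log(n|\mathcal G|)\rceil,\quad n_*=\Big\lfloor\frac{n-1}{2TL}\Big\rfloor,\quad r=(2L+3)\sigma,\quad q=p\pi .
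\]
In the finite case $\mathcal G=G$, $[g]=g$ and $r=0$, so all distance tests below are tests of equality. The parameters $p,\pi,\sigma$ are assumed known.

A \emph{block} is a sequence of $L$ disjoint layers $\mathcal V_1,\dots,\mathcal V_L\subseteq\{2,\dots,n\}$. Let $j\ne1$ lie outside the block. A \emph{route} to $j$ is a sequence $i_0=1,i_1,\dots,i_L,i_{L+1}=j$ with $i_k\in\mathcal V_k$ whose consecutive pairs are all observed. It carries the label $g_0=\id$ forward by
\begin{equation}\label{eq:carry}
g_k=[\,y_{i_ki_{k-1}}\,g_{k-1}\,],\qquad 1\le k\le L+1 .
\end{equation}
Each block votes for some candidates $g\in\mathcal G$ for the label of $j$, using one of two tests.

\subsection{Algorithm}

\paragraph{Path test (used if $n_*p\pi^2\ge100L$).} All layers have size $n_*$. Fix $g_0'$ with $\dist(g_0',\id)>2r$,\footnote{If there is no such element, any output meets the accuracy claimed below.} and let $g_k'$ be the labels that \eqref{eq:carry} produces from $g'_0$. The block votes for $g$ if
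\[
Z(g):=\sum_{\text{routes}}\Big(\I\{\dist(g_{L+1},g)\le r\}-\I\{\dist(g'_{L+1},g)\le r\}\Big)\ \ge\ \tfrac12 n_*^Lq^{L+1}.
\]
For $G=\mathbb Z_m$, this amounts to $L+1$ power iterations with the lifted matrix of \cite{CC}, without projection.

\paragraph{Fan test (used otherwise).} At selected layers, we check the carried label against a direct measurement to object $1$. Let $B_0=n_*q/(100L^3)$, and let $\rho$ be the largest multiple of $1/L$ for which $B:=(L^2q)^{-\rho}\le B_0$. Our hypotheses will ensure $0<\rho<1$. Set
\[
H_k=\min\{\lfloor k\rho\rfloor,\ L\rho-1\}\quad(0\le k\le L),\qquad h_k=H_k-H_{k-1}\in\{0,1\}.
\]
Note that $h_1=0$. Layer $k$ has size $n_k=\lceil L^2B/q\rceil$ if $k=1$ or $h_k=1$, and $n_k=\lceil B/q\rceil$ otherwise. A route \emph{supports} $g$ if
\begin{itemize}
\item for every $k$ with $h_k=1$, the \emph{check pair} $\{1,i_k\}$ is observed and $\dist(g_k,y_{i_k1})\le r$; and
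\item $\dist(g_{L+1},g)\le r$.
\end{itemize}
The block votes for $g$ if some route supports it.

\begin{center}\fbox{\parbox{0.93\textwidth}{\textbf{Algorithm 1 (layered propagation).}
Split $\{2,\dots,n\}$ into two halves. Form $T$ disjoint blocks in the first half. For each $j$ in the second half, output a candidate $\hat x_j$ that receives the most votes. Repeat with the halves exchanged, and set $\hat x_1=\id$.}}\end{center}

There is no need to enumerate routes. Both tests move from layer to layer, keeping a count or a flag for each element of $\mathcal V_k\times\mathcal G$. In the finite case the total cost is $O(m|\Omega|+mnT)$ group and arithmetic operations. In the Lie case it is polynomial in $m$ and $n$.

Both tests have antecedents. Path counts are a standard way to reach a spectral threshold \cite{HS}. The fan test adapts the caterpillar technique of Bhaskara et al.\ \cite{BCCFV}. Here the caterpillar has logarithmic length and all its hairs end at one object, so no labels need to be guessed.

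\section{Main results}

\subsection{Exact recovery}

\begin{theorem}\label{thm:alg}
There is an absolute constant $C_0$ such that the following holds for every finite group $G$ and all $x_1,\dots,x_n\in G$. If
\[
\gamma\ge C_0\log^7(mn),
\]
then with probability at least $1-n^{-2}$, Algorithm 1 returns $\hat x_j=x_jx_1^{-1}$ for every $j$.
\end{theorem}

Under this condition the expected cost is $O(m\,\E|\Omega|)$, comparable to one iteration of the PPM. The new range is $m>n$. For example, if $p=1$ and $m=n^3$, the admissible fraction of clean measurements drops from $n^{-1/2}$ to about $n^{-3/4}$. We have not optimized the logarithmic factor.

\subsection{The lower bound}

A function of the measurements has \emph{degree at most $D$} if it is a sum of bounded measurable functions, each depending on at most $D$ of the $y_{ij}$. It may depend arbitrarily on $\Omega$. This class contains every degree-$D$ polynomial in the entries of the lifted matrix, or in any representation matrices of the $y_{ij}$. The path statistic and the number of supporting routes both have degree $O(\log n)$.

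Fix $(x_1,\dots,x_K)=a\in G^K$, and draw the other labels independently from $U$. Write $\E_a$ and $\sd_a$ for the mean and standard deviation given $a$ and $\Omega$.

\begin{theorem}\label{thm:lb}
Consider either case of Section \ref{sec:setting}, with $0<\pi<1$. Let $K,D\ge1$ and $\Lambda=K+4D$. Suppose that for some $t\in[0,1]$,
\[
np\,\pi^{1+t}\le1-\pi\qquad\text{and}\qquad \varepsilon:=\Lambda^{16}m^t/n\le1 .
\]
Then there is $\eta=\eta(\Omega)\ge0$ with $\E\eta^2\le\varepsilon$ such that, for all $a,a'\in G^K$ and all $f$ of degree at most $D$,
\begin{equation}\label{eq:nosep}
|\E_af-\E_{a'}f|\le\eta\,\big(\sd_a(f)+\sd_{a'}(f)\big).
\end{equation}
\end{theorem}

Thus a low-degree function cannot even choose between two proposed values of $x_1x_2^{-1}$. Estimation is ruled out as well. If all labels are drawn from $U$, then squaring and averaging \eqref{eq:nosep} gives, conditionally on $\Omega$,
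\[
\Var\big(\E[f\mid x_1,\dots,x_K]\big)\le2\eta^2\,\Var(f).
\]
So $f$ has squared correlation at most $2\eta^2$ with any function of these $K$ labels.

\begin{corollary}\label{cor}
Suppose $\pi\le1/2$, $\Lambda^{17}\le n$ and $\gamma\le\frac14\Lambda^{-17}$. Then \eqref{eq:nosep} holds with $\E\eta^2\le1/\Lambda$.
\end{corollary}
\begin{proof}
If $\pi<1/(2n)$, take $t=0$ in Theorem \ref{thm:lb}. Otherwise define $\delta\in[0,1]$ by $n^\delta=\Lambda^{17}$ and take $t=(1-\delta)t(m)$. Then $m^t\le n/\Lambda^{17}$ and $np\pi^{1+t}\le\gamma(2n)^\delta\le1/2$.
\end{proof}

Theorem \ref{thm:alg} and Corollary \ref{cor} place the threshold at $\gamma=1$, up to logarithmic factors. If $\gamma\le n^{-\Omega(1)}$, the required degree is $n^{\Omega(1)}$.

For $m\le n^{1-\delta}$ the bound is tighter. Taking $t=1$ in Theorem \ref{thm:lb} rules out degree $n^{\delta/17}$ as soon as $np\pi^2\le1-\pi$. Hence, for $\log n\lesssim m\le n^{1-\delta}$, the PPM guarantee of \cite{CC} is within a constant factor of the low-degree limit.

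\begin{remark}
The proof of Theorem \ref{thm:lb} uses only that the inlier noise has density at most $m$ with respect to $U$. On a finite group it therefore covers every noise distribution $P_0$ with $\min_yP_0(y)\ge(1-\pi)/m$.
\end{remark}

The barrier is computational, because maximum likelihood succeeds far below it. The following bound is in the spirit of \cite{CSG}; Appendix \ref{app:mle} gives the short proof.

\begin{prop}\label{prop:mle}
In the finite case, if $np\min\{\pi,m\pi^2\}\ge32\log(mn)$, then maximum likelihood recovers every $x_jx_1^{-1}$ with probability at least $1-2/(mn)$.
\end{prop}

Earlier low-degree bounds for synchronization over many frequencies concern Gaussian noise. Kireeva, Bandeira and Kunisky \cite{KBK} treat a fixed number of frequencies, supporting a prediction of \cite{PWBM}. Li \cite{Li} treats $n^{o(1)}$ frequencies under the low-degree conjecture. Theorem \ref{thm:lb} concerns the corruption model and allows groups of any size.

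\subsection{Where the threshold comes from}

This subsection is informal. Consider the subgraphs of $\Omega$ attached to the $K$ distinguished objects that have $s$ edges and $s-c$ other vertices. There are about $n^{s-c}p^s$ of a given shape. Each is entirely clean with probability $\pi^s$, and passes its $c$ cycle constraints by chance with probability $m^{-c}$. Its contribution to the signal-to-noise ratio is therefore about $\pi^s\min\{1,\pi^sm^c\}$. Since $\min\{1,u\}\le u^t$, the total is at most
\[
(np\,\pi^{1+t})^s\,(m^t/n)^c .
\]
The largest $t\le1$ with $m^t\le n$ is $t(m)$, which gives \eqref{eq:gamma}.

For $m>n$, the condition $\gamma=1$ can be written as $\log(np\pi)/\log n=\log(np)/\log(nm)$. This is the log-density threshold of \cite{BCCFV} for the lifted graph on $nm$ vertices. Thresholds of this form are known for block models with more than $\sqrt n$ communities \cite{CMSW,CGV} and for planted dense subgraphs \cite{DMW,FS}, and they are the closest relatives of our result. They assume conditionally independent edges. In alignment, one measurement determines a whole $m\times m$ block of the lifted graph, so they do not apply.

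\subsection{Extension: continuous groups}

\begin{theorem}\label{thm:lie}
In the Lie case there is a constant $C_G$ with the following property. If $\gamma\ge C_G\log^{7+d}(mn)$, then with probability at least $1-n^{-2}$, Algorithm 1 achieves
\[
\max_j\dist(\hat x_j,x_jx_1^{-1})\le4r=O(\sigma\log n).
\]
\end{theorem}

Together with Corollary \ref{cor}, this determines how accurate the inliers must be for the spectral threshold to be beaten. For $\mathsf{SO}(3)$ with $p=1$ and $\sigma=n^{-s}$, the threshold is $\pi=n^{-1/2}$ for $s\le1/3$ and $\pi=n^{-3s/(1+3s)}$ for $s>1/3$.

As $m\to\infty$ the gap shrinks, but the cost of Algorithm 1 grows with $m$. For angles, a different method avoids this cost.

\begin{theorem}\label{thm:lll}
Let $G=\mathbb R/\mathbb Z$, or $G=\mathbb Z_m$ with $m\ge2^{n^4}$, and let clean measurements be exact. Let $\Omega$ and its clean subset be arbitrary, and let the corrupted values be independent and uniform. For large $n$, a deterministic algorithm finds, with probability at least $1-2^{-n^4/2}$, exactly those pairs that lie on a cycle of clean pairs. It runs in time $\mathrm{poly}(n)$ on the circle and $\mathrm{poly}(n,\log m)$ on $\mathbb Z_m$.

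Consequently, in model \eqref{eq:model} over these groups, exact recovery succeeds in polynomial time with probability $1-o(1)$ if $np\pi\ge(1+\delta)\log n$, for any fixed $\delta>0$. It is impossible if $np\pi\le(1-\delta)\log n$.
\end{theorem}

This gives the sharp threshold for Singer's outlier model \cite{Singer}. The algorithm needs $n^4$ bits of inlier precision, so it does not compete with Theorem \ref{thm:lie} on noisy data. Its proof (Appendix \ref{app:lll}) follows the lattice method for subset sum \cite{LO,Frieze}, which Connelly, Gortler and Theran \cite{CGT} used to recover the cycle space of a graph from unlabeled edge lengths. Our observation is that the method ignores any number of random outliers.

\section{Preliminaries and notation}

\subsection{Offsets along a route}

The data are unchanged if each $x_i$ is replaced by $x_ix_1^{-1}$. When analyzing the algorithm we therefore take $x_1=\id$. The \emph{offset} of a route at position $k$ is $z_k=x_{i_k}^{-1}g_k$. The next fact follows from the invariance of $\dist$ and $U$.

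\begin{fact}\label{fact}
If step $k$ is clean, then $\dist(z_k,z_{k-1})\le2\sigma$. In particular, offsets move by at most $r-\sigma$ along a clean route. If step $k$ is corrupted, then $y_{i_ki_{k-1}}g_{k-1}$ has law $U$ given all other measurements.
\end{fact}

\subsection{Cores and dense sets}

We identify a graph with its edge set $S$, and write $V(S)$ for the set of endpoints. For a set $W\subseteq[n]$ of \emph{roots}, define the \emph{excess} and \emph{weight}
\[
c_W(S)=|S|-|V(S)\setminus W|,\qquad \psi_W(S)=\pi^{|S|}m^{c_W(S)} .
\]
Call $S$ a \emph{$W$-core} if its vertices outside $W$ have degree at least two and no component is a cycle disjoint from $W$. A core splits uniquely into \emph{chains}. These are paths, possibly closed, whose interior vertices are non-roots of degree two and whose ends are roots or have degree at least three.

\begin{lemma}\label{lem:count}
A nonempty $W$-core has excess $c\ge1$ and at most $3c$ chains. If $|W|\le K+2D$, the number of $W$-cores on $[n]$ with $s\le D$ edges and excess $c$ is at most $n^{s-c}\Lambda^{9c}$.
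\end{lemma}
\begin{proof}
Suppose there are $k$ chains and $v$ non-roots of degree at least three. Then $c=k-v$ and $3v\le2k$, so $v\le2c$ and $k\le3c$. To specify the core, first choose $v$, in at most $3^c$ ways. Then choose two ends and a length for each chain, in at most $(|W|+v)^2D\le\Lambda^3/4$ ways per chain. Finally name the $s-c$ non-roots.
\end{proof}

Call $S$ \emph{$W$-dense} if $\psi_W(S)>1$, and \emph{$W$-sparse} if it has no $W$-dense subset. By M\"obius inversion there are unique coefficients $\alpha_W(R)$, with $\alpha_W(\emptyset)=1$, such that
\begin{equation}\label{eq:mobius}
\I\{S\text{ is $W$-sparse}\}=\sum\nolimits_{R\subseteq S}\alpha_W(R)\qquad\text{for all }S.
\end{equation}

\begin{lemma}\label{lem:mobius}
Let $\pi<1$. If $R\ne\emptyset$ and $\alpha_W(R)\ne0$, then $R$ is a $W$-dense $W$-core, and $|\alpha_W(R)|\le8^{c_W(R)}$.
\end{lemma}
\begin{proof}
The indicator in \eqref{eq:mobius} equals $\prod_Q(1-\I\{Q\subseteq S\})$, where $Q$ runs over the minimal dense sets. So $R$ is a union of such sets.

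Deleting an edge at a non-root of degree one increases the weight, and so does deleting a cycle component disjoint from $W$. Hence each $Q$ is a core. A union of cores is a core, so $R$ is one.

The function $S\mapsto|V(S)\setminus W|$ is submodular, which gives
\[
\psi_W(S\cup Q)\,\psi_W(S\cap Q)\ge\psi_W(S)\,\psi_W(Q).
\]
If $Q\not\subseteq S$, then $\psi_W(S\cap Q)\le1$ by minimality, so $\psi_W(S\cup Q)>\psi_W(S)$. Adding the sets $Q$ one at a time shows that $R$ is dense.

Finally, each $Q\subseteq R$ is a union of chains of $R$. For $S\subseteq R$, the indicator in \eqref{eq:mobius} thus depends only on which of the $k\le3c_W(R)$ chains lie entirely in $S$. The coefficient of the full product in these $k$ binary variables is $\alpha_W(R)$. It is a signed sum of $2^k$ zeros and ones.
\end{proof}

\section{Analysis of the algorithm}

Put $M=1/b(2r)$ and $\gamma_M=np\pi^{1+t(M)}$. We show that the algorithm has error at most $4r$ whenever
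\begin{equation}\label{eq:hyp}
\gamma_M\ge C_1TL^5
\end{equation}
for a large absolute constant $C_1$. This condition implies $q\ge1/n$ and $n_*\ge n/(5TL)$. Fix a block and an object $j$. Call a candidate $g$ \emph{wrong} if $\dist(g,x_j)>4r$.

\begin{lemma}\label{lem:vote}
Under \eqref{eq:hyp}, there is $\theta\ge1/(6L)$, depending only on which test is used, such that the block votes for $[x_j]$ with probability at least $\theta$, and for any given wrong candidate with probability at most $\theta/4$.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{thm:alg} and \ref{thm:lie}]
Different blocks use disjoint sets of pairs, so their votes for $j$ are independent. By the Chernoff bound, $[x_j]$ gets more than $T\theta/2$ votes, except with probability $\ee^{-T\theta/8}$. A given wrong candidate gets fewer than $T\theta/2$, except with probability $\ee^{-T\theta/12}\le(n|\mathcal G|)^{-3}$. A union bound over objects and candidates shows that no output is wrong, with probability at least $1-n^{-2}$.

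It remains to check \eqref{eq:hyp}. We have $TL^5=O(\log^7(mn))$. In the finite case $M=m$, and we are done. In the Lie case $1\le m/M=O(L^d)$. Moreover $t(M)-t(m)\le\log(m/M)/\log n$ and $\pi\ge1/n$, so $\gamma_M\ge\gamma M/m$.
\end{proof}

We now prove Lemma \ref{lem:vote} for each test.

\subsection{The path test}

Let $\lambda=n_*p\pi^2\ge100L$ and $\bar X=n_*^Lq^{L+1}$. Regard $Z(g)$ as a sum over all tuples $(i_1,\dots,i_L)$, where a tuple contributes zero unless it is a route.

Suppose a step of a route is corrupted. By Fact \ref{fact}, $g_{L+1}$ and $g'_{L+1}$ then have the same law given all other measurements, so the term has conditional mean zero. On a clean route, Fact \ref{fact} shows that the term equals $1$ for $g=[x_j]$ and is at most $0$ for wrong $g$. Hence $\E Z([x_j])=\bar X$, and $\E Z(g)\le0$ for wrong $g$.

For these candidates the means of all terms have the same sign, so each covariance is at most the mean of the product. Tuples with no common step give independent terms. Suppose two tuples share $s\ge1$ steps. A corrupted step that is not shared makes the conditional mean of the product vanish. The mean of the product is therefore at most $p^sq^{2(L+1-s)}$. The shared steps force at least $\min\{s,L\}$ of the coordinates to agree. Summing over the positions of the shared steps,
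\[
\frac{\Var\,Z(g)}{\bar X^2}\le\sum_{s=1}^{L+1}\binom{L+1}{s}\lambda^{-s}+n_*\lambda^{-(L+1)}\le0.04 .
\]
By Chebyshev's inequality, $|Z(g)-\E Z(g)|\ge\bar X/2$ has probability at most $0.16$. This proves the lemma with $\theta=0.8$.

\subsection{The fan test}

\paragraph{(1) Parameters.} Here $n_*p\pi^2<100L$. By \eqref{eq:hyp} this forces $M>n$. We also have
\[
B_0\ge\frac{nq}{500TL^4}>\ee,\qquad B_0L^2q=\frac{n_*q^2}{100L}<1 .
\]
So $L^2q<1$ and $\rho<1$. Since $(L^2q)^{1/L}\ge1/\ee$, we get $B\ge B_0/\ee>1$, and thus $\rho>0$. Every layer has size at most $n_*$, so the blocks fit.

Put $\tau=1/(M\pi)\le1$ and $\zeta=\tau^\rho/\pi$. We claim that
\begin{equation}\label{eq:zeta}
\tau\le\zeta\le1/(500L).
\end{equation}
The first inequality is clear. For the second, write
\[
\nu=\log n,\quad \mu=\log M,\quad u=\log\tfrac1\pi,\quad \delta=\log(nq),\quad \beta=\log(500\ee TL^4),\quad \chi=\log(500L).
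\]
Then $\rho\ge(\delta-\beta)/(\nu-\delta)$, and we need $\rho(\mu-u)\ge u+\chi$. Since $\nu\le\mu$ and $\log\gamma_M=\delta-\nu u/\mu$,
\begin{align*}
(\delta-\beta)(\mu-u)-(\nu-\delta)(u+\chi)&=\delta\mu-\nu u-\beta\mu-\nu\chi+\beta u+\delta\chi\\
&\ge\mu(\log\gamma_M-\beta-\chi).
\end{align*}
This is nonnegative by \eqref{eq:hyp}, which proves \eqref{eq:zeta}.

\paragraph{(2) The true label.} Let $X$ count the routes whose $L+1$ steps and $H_L$ check pairs are all observed and clean. By Fact \ref{fact}, each of them supports $[x_j]$.

Set $N_0=1$ and $N_k=L^2(L^2q)^{H_k-k\rho}$ for $1\le k\le L$. Since $k\rho-1\le H_k\le k\rho$, we have $L^2\le N_k\le1/q$ for $k\ge1$, and $N_L=1/q$. The layer sizes were chosen so that
\[
n_k=\big\lceil N_k/(N_{k-1}q^{1+h_k})\big\rceil .
\]
Rounding up costs a factor of at most $1+q$ per layer. Therefore $\E X=q^{L+1+H_L}\prod_kn_k$ lies in $[1,\ee]$.

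To bound $\E X^2$, classify pairs of tuples by the set of layers in which they agree, and split this set into maximal intervals. An interval $[k,l]$ contributes to $\E X^2/(\E X)^2$ a factor of at most $1/w(k,l)$, where
\[
w(k,l)=q^{\,l-k+\I\{k=1\}+\I\{l=L\}}\prod_{i=k}^ln_iq^{h_i}\ \ge\ \frac{N_l\,q^{\I\{l=L\}}}{N_{k-1}\,q^{\I\{k>1\}}}\ \ge\ N_l\,q^{\I\{l=L\}} .
\]
So $w(k,l)\ge L^2$ if $l<L$, and $w(k,L)\ge1$. There are at most $L^2$ intervals, and at most one of those chosen ends at $L$. Hence
\[
\E X^2/(\E X)^2\le(1+L^{-2})^{L^2}(1+L)\le6L .
\]
By the Cauchy--Schwarz inequality, $\PP(X>0)\ge1/(6L)$.

\paragraph{(3) A wrong label.} Fix a wrong $g$ and a tuple, and condition on its steps and check pairs being observed. The corrupted steps cut the positions $0,\dots,L+1$ into segments. Give the first segment the \emph{seed} $\id$. Give a segment that starts at $k\ge1$ the seed $x_{i_k}^{-1}y_{i_ki_{k-1}}g_{k-1}$. By Fact \ref{fact}, the later seeds are independent with law $U$, and every offset is within $r-\sigma$ of the seed of its segment.

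Call a position \emph{near} if its seed is within $2r$ of $\id$, and \emph{far} otherwise. We use three observations.
\begin{itemize}
\item The types form a Markov chain. The transition from near to near has probability at most $\pi(1+\tau)$, and the transition from far to near has probability at most $1/M$.
\item Given the measurements on the steps, the checks pass independently. At a near position the probability is at most $\pi(1+\tau)$. At a far position a clean check fails, so the probability is at most $1/M=\pi\tau$.
\item For the route to support $g$, the last seed must be within $2r$ of $x_j^{-1}g$. This forces position $L+1$ to be far. Given the types and the segments, it then has probability at most $2/M$.
\end{itemize}
Divide the factor for each step and each check by $\pi$. The expected number of supporting routes is then at most $\E X$ times the total normalized weight of all type sequences that end at a far position.

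For $0\le k<l\le L+1$, define
\[
\omega(k,l)=M^{-1}\pi^{-(l-k)}\tau^{H_{l-1}-H_k}.
\]
A nonempty run of far positions between near positions $k$ and $l$ has weight at most $\omega(k,l)$. A step between adjacent near positions has weight at most $1+\tau=1+\omega(l-1,l)$. The final far run, after the last near position $k$, has weight at most $2\omega(k,L+1)$.

Since $H_{l-1}-H_k\ge\rho(l-1-k)-1$ and $M\pi\tau=1$, we have $\omega(k,l)\le\zeta^{\,l-k-1}$. Using this for $k\le l-2$, and $\omega(l-1,l)=\tau\le\zeta$, gives $\sum_{k<l}\omega(k,l)\le3\zeta$.

Let $u_l$ be the total weight up to and including position $l$, over the sequences in which $l$ is near. Then $u_0=1$ and
\[
u_l\le(1+\tau)\Big(u_{l-1}+\sum\nolimits_{k<l}\omega(k,l)u_k\Big).
\]
By induction, $u_l\le\ee^{4\zeta l}$. The probability of a vote for $g$ is therefore at most
\[
\E X\cdot\sum\nolimits_{k\le L}2\,\omega(k,L+1)\,u_k\le6\ee\,\zeta\,\ee^{4\zeta L}\le\frac1{24L},
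\]
where the last step uses \eqref{eq:zeta}. This proves Lemma \ref{lem:vote} with $\theta=1/(6L)$.\qed

\section{Low-degree lower bound}

This section proves Theorem \ref{thm:lb}. We construct a function $Z_\emptyset$ that does not depend on $a$, and show that $\E_af$ is close to $\langle f,Z_\emptyset\rangle$ for all $f$ of low degree.

The argument builds on the cumulant recursion of Schramm and Wein \cite{SchW} and the dual certificates of Sohn and Wein \cite{SoW}. Rare dense subgraphs need separate treatment, as in \cite{DMW,FS}. Instead of conditioning them away, we remove them by the exact identity \eqref{eq:mobius} and pay for them through the hidden corruption indicators.

\subsection{Expanding the density}

Fix $\Omega$ and $a$. Inner products and norms are taken in $L^2(U^{\Omega})$, and $\E_x$ averages over $x_{K+1},\dots,x_n$. For $e=\{i,j\}\in\Omega$ and $S\subseteq\Omega$, put
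\[
\varphi_e=m\,\I\{\dist(y_{ij},x_ix_j^{-1})\le\sigma\},\qquad \ell_e=\pi(\varphi_e-1),\qquad \mu_S=\E_x\prod_{e\in S}\ell_e .
\]
Given $x$, the measurement $y_e$ has density $1+\ell_e$.

Call a function \emph{centered in $e$} if its integral over $y_e$ vanishes. Then $\mu_S$ is centered in every $e\in S$. A function centered in more than $D$ coordinates is orthogonal to all functions of degree at most $D$.

\begin{lemma}\label{lem:mu}
(1) If $S$ has a vertex of degree one outside $[K]$, then $\mu_S=0$.

(2) If $W\supseteq[K]$ and every component of $S$ meets $W$, then $\|\mu_S\|^2\le\pi^{|S|}\psi_W(S)$.
\end{lemma}
\begin{proof}
Integrating $\varphi_e$ over the label of either endpoint gives $1$. This proves (1).

For (2), let $\bar\varphi=\E_x\prod_{e\in S}\varphi_e$. Then $\pi^{-|S|}\mu_S$ is the orthogonal projection of $\bar\varphi$ onto the functions centered in every $e\in S$. Choose a forest in $S$ with $|V(S)\setminus W|$ edges that joins each non-root to $W$. Bound the other $c_W(S)$ factors by $m$, and integrate the labels of the non-roots from the leaves inward. This gives $\bar\varphi\le m^{c_W(S)}$. As $\bar\varphi$ is a probability density, $\|\bar\varphi\|^2\le m^{c_W(S)}$.
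\end{proof}

\subsection{A reference function}

For $F\subseteq\Omega$, let $W_F=[K]\cup V(F)$ and define
\[
\Phi_F=\sum_{\substack{J\subseteq\Omega\setminus F\\ J\text{ is $W_F$-sparse}}}\mu_J,\qquad\qquad
Z_F=\sum_{\substack{J\subseteq\Omega,\ V(J)\cap W_F=\emptyset\\ J\text{ is $\emptyset$-sparse}}}\mu_J .
\]
The sets $J$ that appear in $Z_\emptyset$ avoid $[K]$, so $Z_\emptyset$ does not depend on $a$.

Let $\mathcal C(F)$ be the family of $W_F$-sparse sets $S\subseteq\Omega\setminus F$ all of whose components meet $W_F$. It contains $\emptyset$. Split a set $J\subseteq\Omega\setminus F$ into the union $S$ of its components that meet $W_F$ and the remainder $J'$. These two parts have no vertex in common, so $\mu_J=\mu_S\mu_{J'}$. The weight also factorizes, so $J$ is $W_F$-sparse exactly when $S$ is $W_F$-sparse and $J'$ is $\emptyset$-sparse. Therefore
\[
\Phi_F=\sum_{S\in\mathcal C(F)}\mu_SZ_{F\cup S},\qquad\text{that is,}\qquad Z_F=\Phi_F-\sum_{\emptyset\ne S\in\mathcal C(F)}\mu_SZ_{F\cup S}.
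\]
A \emph{layering} of $F$ is an ordered partition $(S_1,\dots,S_l)$ of $F$ into nonempty sets with $S_i\in\mathcal C(S_1\cup\dots\cup S_{i-1})$ for each $i$. Iterating the last identity, which terminates because $\Omega$ is finite, gives
\begin{equation}\label{eq:Z}
Z_\emptyset=\sum_{F\subseteq\Omega}\kappa_F\Phi_F,\qquad \kappa_F:=\sum_{\text{layerings of }F}(-1)^l\mu_{S_1}\cdots\mu_{S_l},\qquad\kappa_\emptyset=1 .
\end{equation}
The function $\kappa_F$ depends only on $(y_e)_{e\in F}$ and is centered in each of these coordinates.

For a root set $W$, write
\[
\beta_W(S)=(\Lambda^6m^t)^{c_W(S)}\Big(\frac{\pi^{1+t}}{1-\pi}\Big)^{|S|}.
\]

\begin{lemma}\label{lem:kappa}
Let $F$ and $R$ have at most $D$ edges.

(1) If $\kappa_F\ne0$, then $F$ is a $[K]$-core and $\|\kappa_F\|^2(1-\pi)^{-|F|}\le\beta_{[K]}(F)$.

(2) If $\alpha_W(R)\ne0$, then $R$ is a $W$-core and $\alpha_W(R)^2\big(\frac\pi{1-\pi}\big)^{|R|}\le\beta_W(R)$.
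\end{lemma}
\begin{proof}
The empty set is trivial in both parts.

(1) Consider a layering with a nonzero product. By Lemma \ref{lem:mu}(1), no layer has a vertex of degree one outside $[K]$. Every component of $F$ meets $[K]$. So $F$ is a $[K]$-core and each layer is a union of chains. Let $c=c_{[K]}(F)$. There are $k\le\min\{3c,D\}$ chains, and hence at most $k^k\le\Lambda^{3c}$ such layerings.

The weights of the layers, each taken relative to the roots present before it, multiply to $\psi:=\psi_{[K]}(F)$. Each is at most $1$ by sparsity, so $\psi\le1$. The layers involve disjoint coordinates, so Lemma \ref{lem:mu}(2) gives
\[
\|\mu_{S_1}\cdots\mu_{S_l}\|^2\le\pi^{|F|}\psi\le\pi^{|F|}\psi^t=\pi^{(1+t)|F|}m^{tc}.
\]
The triangle inequality proves (1).

(2) By Lemma \ref{lem:mobius}, $R$ is a core, $\alpha_W(R)^2\le\Lambda^{6c_W(R)}$ and $\psi_W(R)>1$. Hence $\pi^{|R|}\le\pi^{|R|}\psi_W(R)^t$, which proves (2).
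\end{proof}

\subsection{The certificate}

By \eqref{eq:mobius},
\[
\Phi_F=\sum_{R\subseteq\Omega\setminus F}\alpha_{W_F}(R)\,\Psi_{F,R},\qquad \Psi_{F,R}:=\E_x\Big[\prod_{e\in R}\ell_e\prod_{e\in\Omega\setminus(F\cup R)}(1+\ell_e)\Big].
\]
The product $\kappa_F\Psi_{F,R}$ is centered in every edge of $F\cup R$. So if $f$ has degree at most $D$, only the pairs with $|F|+|R|\le D$ contribute to $\langle f,Z_\emptyset\rangle$.

Let $\xi_e$ be the indicator that $e$ is clean, and define the random variables
\[
\Xi_{F,R}=\kappa_F(y)\prod_{e\in F}\frac{1-\xi_e}{1-\pi}\prod_{e\in R}\frac{\xi_e-\pi}{1-\pi}.
\]
Given $x$, weighting by $(1-\xi_e)/(1-\pi)$ turns the density of $y_e$ into $1$. Weighting by $(\xi_e-\pi)/(1-\pi)$ turns it into $\ell_e$. Thus $\E_a[f\,\Xi_{F,R}]=\langle f,\kappa_F\Psi_{F,R}\rangle$, and \eqref{eq:Z} yields
\begin{equation}\label{eq:cert}
\langle f,Z_\emptyset\rangle=\E_a[f\,\Xi],\qquad \Xi:=\sum_{\substack{F\cap R=\emptyset\\|F|+|R|\le D}}\alpha_{W_F}(R)\,\Xi_{F,R}.
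\end{equation}

The variables $\Xi_{F,R}$ are orthogonal. To see this, condition on $x$ and consider $(F,R)\ne(F',R')$.
\begin{itemize}
\item Suppose $e\in F\setminus F'$. The product vanishes unless $\xi_e=0$, in which case $y_e$ is uniform. Since $\kappa_F$ is centered in $e$ and $\Xi_{F',R'}$ does not involve $y_e$, the mean is zero.
\item Suppose $F=F'$ and $e\in R\setminus R'$. Then the factor $\xi_e-\pi$ has mean zero and is independent of the other factors.
\end{itemize}
The remaining cases are symmetric. Also $\Xi_{\emptyset,\emptyset}=1$, and
\[
\E_a\Xi_{F,R}^2=\|\kappa_F\|^2(1-\pi)^{-|F|}\Big(\frac\pi{1-\pi}\Big)^{|R|}.
\]
So $\E_a\Xi=1$, and Lemma \ref{lem:kappa} gives
\[
\sd_a(\Xi)^2\le\eta^2:=\sum_{(F,R)\ne(\emptyset,\emptyset)}\beta_{[K]}(F)\,\beta_{W_F}(R).
\]
This sum runs over disjoint $F,R\subseteq\Omega$ with $|F|+|R|\le D$, where $F$ is a $[K]$-core and $R$ is a $W_F$-core. It does not depend on $a$.

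By \eqref{eq:cert}, $\langle f,Z_\emptyset\rangle-\E_af$ is the covariance of $f$ and $\Xi$, so its absolute value is at most $\eta\,\sd_a(f)$. Applying this to both $a$ and $a'$ proves \eqref{eq:nosep}.

It remains to average over $\Omega$. A given pair $(F,R)$ lies in $\Omega$ with probability $p^{|F|+|R|}$. For any $W$ with $|W|\le K+2D$, Lemma \ref{lem:count} bounds the sum of $p^{|S|}\beta_W(S)$ over nonempty $W$-cores with at most $D$ edges by
\[
\sum_{s=1}^D\sum_{c\ge1}\Big(\frac{np\,\pi^{1+t}}{1-\pi}\Big)^s\Big(\frac{\Lambda^{15}m^t}{n}\Big)^c\le D\sum_{c\ge1}\Big(\frac\varepsilon\Lambda\Big)^c\le\frac\varepsilon3 .
\]
Here we used $\Lambda\ge5$ and $D\le\Lambda/4$. Summing first over $R$ and then over $F$ gives $\E\eta^2\le(1+\varepsilon/3)^2-1\le\varepsilon$.\qed

\section{Discussion}

In the random corruption model, the low-degree threshold depends on the group only through its order or resolution. A larger alphabet does not help until its size reaches the number of objects. Beyond that point the threshold moves continuously from $np\pi^2\approx1$ toward $np\pi\approx1$.

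Several questions remain. Our upper and lower bounds differ by logarithmic factors, and Algorithm 1 splits the data too finely to be practical at moderate $n$. A version that reuses measurements, as the PPM does, might remove both defects. The lower bound is restricted to low-degree functions, and a reduction from a standard average-case problem would strengthen the evidence for hardness. Finally, Theorem \ref{thm:lll} relies on commutativity. We do not know whether $\mathsf{SO}(3)$ with exact inliers can be synchronized in polynomial time at the connectivity threshold when $p=1$.

\appendix

\section{Proof of Proposition \ref{prop:mle}}\label{app:mle}

Let $x'$ be a competing assignment and put $z_i=x_i^{-1}x_i'$. After multiplying $x'$ on the right by a group element, we may assume that $\id$ is a most frequent value of $z$. Suppose $k\ge1$ of the $z_i$ differ from $\id$. There are at most $(mn)^k$ such competitors. No value occurs more than $n-k$ times, so at least $nk/2$ pairs have $z_i\ne z_j$. These are the pairs on which $x$ and $x'$ predict different measurements.

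For each such pair, the two laws of the possibly missing measurement have Bhattacharyya coefficient $1-ph$, where
\[
h=\Big(\sqrt{\pi+\tfrac{1-\pi}m}-\sqrt{\tfrac{1-\pi}m}\Big)^2\ge\frac{\pi^2}{4(\pi+1/m)}\ge\frac{\min\{\pi,m\pi^2\}}8 .
\]
Apply Markov's inequality to the square root of the likelihood ratio. It shows that $x'$ is at least as likely as $x$ with probability at most $\ee^{-phnk/2}\le(mn)^{-2k}$. The union bound gives $\sum_{k\ge1}(mn)^{-k}\le2/(mn)$.\qed

\section{Proof of Theorem \ref{thm:lll}}\label{app:lll}

On the circle, set $m=2^{n^4}$ and replace each $y_e\in[0,1)$ by $\lfloor my_e\rfloor$. In both cases we then have integers $y_e\in[0,m)$. The corrupted ones are independent and uniform, and the signed sum around any clean cycle is within $n$ of a multiple of $m$.

Orient the $E=|\Omega|$ edges, and consider the lattice
\[
\mathcal L=\big\{(\alpha,\ \langle\alpha,y\rangle-lm):\ \alpha\in\mathbb Z^\Omega\text{ is a circulation},\ l\in\mathbb Z\big\}.
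\]
Its rank is at most $E+1$, and a basis is obtained from the fundamental cycles of $\Omega$ together with $(0,m)$. Put $B=2n\cdot2^{E/2}$. The algorithm computes an LLL-reduced basis $b_1,b_2,\dots$. It outputs the union of the supports of the $\alpha$-parts of the basis vectors of norm at most $B$.

We use the following result of \cite[(1.12), (1.26)]{LLL}. A reduced basis of an integer lattice of rank $N$ can be computed in polynomial time, and for any $k$ linearly independent lattice vectors $v_1,\dots,v_k$ it satisfies
\[
\|b_i\|\le2^{(N-1)/2}\max_j\|v_j\|\qquad(1\le i\le k).
\]
The fundamental cycles of the clean graph give independent vectors $v_1,\dots,v_k\in\mathcal L$ of norm at most $2n$. Hence $b_1,\dots,b_k$ have norm at most $B$. It suffices to show that every lattice vector of norm at most $B$ lies in the span of the $v_j$. The short basis vectors then span this same space, and their supports cover exactly the clean cycles.

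First fix $\alpha$ with $\|\alpha\|\le B$ and $\alpha_e\ne0$ for some corrupted $e$. The residue of $\alpha_ey_e$ modulo $m$ takes each value with probability at most $B/m$. So $\langle\alpha,y\rangle$ is within $B$ of a multiple of $m$ with probability at most $(2B+1)B/m$. There are at most $(2B+1)^E$ such $\alpha$. Since $E\le n^2/2$, the probability that any of them gives a short vector is at most $(3B)^{E+2}/m\le2^{-n^4/2}$ for large $n$.

Next consider a short lattice vector whose $\alpha$-part is supported on clean edges. This part is an integer combination of the clean fundamental cycles, with coefficients of size at most $B$. Subtracting the same combination of the $v_j$ leaves a lattice vector $(0,s)$ with $|s|\le B+EBn<m$. So $s=0$, which proves the first assertion.

In model \eqref{eq:model}, the clean pairs form an Erd\H{o}s--R\'enyi graph with edge probability $p\pi$. If $np\pi\ge(1+\delta)\log n$, it is $2$-connected with probability $1-o(1)$ \cite{ER}. The algorithm then finds every clean pair, and a spanning tree determines the labels. If $np\pi\le(1-\delta)\log n$, the clean graph has an isolated vertex with probability $1-o(1)$. Under the uniform prior, the label of that vertex is independent of the data and of the other labels, even when the clean pairs are revealed. Exact recovery therefore fails with probability $1-o(1)$.\qed

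\end{document}
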